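# A short proof of the ground-state theorem for the higher Kitaev model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bullivant, Calçada, Kádár, Faria Martins and Martin proved that the ground states of the higher Kitaev model are indexed by the homotopy classes of maps to the classifying space of its gauge crossed module. We give a short proof for all 2-lattices and all finite crossed modules, starting from the definition of the classifying space. It uses neither Whitehead's theorem on free crossed modules, nor a higher van Kampen theorem, nor the Brown–Higgins classification theorem. The nonabelian calculations reduce to identities between edge paths on a tetrahedron and on a prism.

## 1. Introduction

The higher Kitaev Hamiltonian $H$, recalled in §2, was introduced in [2] and extended to general 2-lattices in [1]. The main theorem of [1] is the following.

**Theorem.** *Let $M$ be a compact manifold of any dimension with a 2-lattice decomposition, and let $\mathcal G$ be a finite crossed module. The ground-state space of $H$ has a basis in canonical bijection with the set $[M,B\mathcal G]$ of free homotopy classes of maps $M\to B\mathcal G$. In particular, its dimension depends only on $\mathcal G$ and the homotopy type of $M$.*

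### Earlier proofs

The proof in [1] has three stages. Whitehead's theorem on free crossed modules [4], in its groupoid form, turns labellings of cells into morphisms of crossed modules. Gauge transformations are then constructed with a double groupoid and identified with homotopies of such morphisms. Finally, the classification of maps is quoted from the theory of crossed complexes of Brown and Higgins [3, Theorem A]. Recent work still quotes that theorem for this purpose [9, Theorem C.1].

The most direct treatment I know for general cell complexes is that of Bochniak, Hadasz and Ruba [5, Appendix C]. They relate fields to maps directly, and prove separately that a classifying space exists. Their fields are by definition morphisms of crossed modules, so the passage to labellings of cells again rests on Whitehead's theorem [5, §2.1]. For related results on triangulations, see Huang [7] and Cellot [8].

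### What is new

The contribution is a proof that needs none of this machinery. It rests on one observation: in a contractible complex, a relative homotopy class of discs is determined by its boundary path. This is used for 2-discs in [1]. We apply it to solid simplices and prisms, where it yields both the structure of $B\mathcal G$ and the gauge transformation rules. We never need a presentation of $\pi_2(M^2,M^1)$, the difficult input shared by [1] and [5].

| Step | In [1] | Here |
|---|---|---|
| Structure of $B\mathcal G$ | contained in [3] | Proposition 3, from the freeness of $\pi_1$ of a graph |
| Gauge classes are homotopy classes | Brown–Higgins theorem | Proposition 6, from two identities of paths |
| 2-holonomy is well defined | Whitehead's theorem | it is an induced map on $\pi_2$ |
| Flatness is gauge invariant | crossed module of $M^2\times I$ | homotopy invariance |

Proposition 3 is a known statement (Loday [6], Brown–Higgins [3]), but we prove it so that no work is hidden there. Realising algebraic data by maps, cell by cell, goes back to Whitehead [4]. The picture of a gauge transformation as a homotopy or labelled cylinder appears in [1, 5, 7].

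### Tools

We use basic homotopy theory [10]: fundamental groups of CW complexes, cellular approximation, homotopy extension, and the exact sequences of a pair and of a fibration. We also use two textbook facts about simplicial sets [11, §§I.7, I.11].

**(S1)** The realisation of the nerve of a group $G$ is a $K(G,1)$, in which the edge $g$ represents the element $g$.

**(S2)** (Kan, Milnor.) Let $N$ be a simplicial set with one vertex in which every horn has a filler. Call the degeneracies of the vertex *trivial*. For $n\ge1$, every element of $\pi_n|N|$ is represented by an $n$-simplex with trivial faces. If such a simplex represents the identity, it is a face of an $(n+1)$-simplex whose other faces are trivial.

Paths are composed from left to right, and edge paths are taken up to backtracking. Elements of $\pi_2(Z,A,z)$ are classes of based discs in $Z$ with boundary in $A$. A path $p$ in $A$ ending at $z$ moves the base point, $\alpha\mapsto p\triangleright\alpha$, and $\partial(p\triangleright\alpha)=p\,(\partial\alpha)\,p^{-1}$.

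## 2. The model

A crossed module $\mathcal G$ is a homomorphism $\partial:E\to G$, with an action $\triangleright$ of $G$ on $E$ by automorphisms, such that
$$\partial(g\triangleright e)=g\,\partial(e)\,g^{-1},\qquad \partial(e)\triangleright e'=ee'e^{-1}.$$

We need only the following properties of a 2-lattice. The proof applies to every finite CW complex $M$ that has them, manifold or not.

- Each 2-cell (plaquette) $P$ is attached along an edge path $w_P$ based at a vertex $x_P$. This path is either constant or a simple closed path.
- Each 3-cell (blob) $b$ is attached by a homeomorphism $\psi_b$ from $S^2$ onto a subcomplex $\Sigma_b$, sending the base point to a vertex $x_b$.

Given labels $g_t\in G$ on the oriented edges of a graph, write $g_p$ for the product of the labels, or their inverses, along a path $p$. A *configuration* $F$ consists of labels $g_t\in G$ on the edges of $M$ and $e_P\in E$ on its plaquettes, with $\partial e_P=g_{w_P}$. These are the fake-flat 2-gauge configurations of [1]. They form an orthonormal basis of the Hilbert space.

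There are two kinds of *move*, the gauge spikes of [1, §5.1.1]. Labels not mentioned are unchanged.

- For a vertex $v$ and $u\in G$, the move $U_v^u$ multiplies $g_t$ on the left by $u$ if $t$ starts at $v$, and on the right by $u^{-1}$ if $t$ ends at $v$. It replaces $e_P$ by $u\triangleright e_P$ if $x_P=v$.
- For an edge $t$ and $c\in E$, the move $U_t^c$ replaces $g_t$ by $\partial(c)g_t$, and acts on the adjacent plaquettes by

$$
e_P\longmapsto
\begin{cases}
(g_p\triangleright c)\,e_P & \text{if } w_P=p\,t\,q,\\
e_P\,(g_q^{-1}\triangleright c^{-1}) & \text{if } w_P=p\,t^{-1}q.
\end{cases}
\tag{1}
$$

The first crossed module axiom shows that moves preserve the condition $\partial e_P=g_{w_P}$. Both $u\mapsto U_v^u$ and $c\mapsto U_t^c$ are group actions; for the latter, note that $t$ does not occur in $p$ or $q$. Configurations related by a sequence of moves are *gauge equivalent*.

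For each blob, express the attaching sphere in terms of its plaquettes:
$$[\psi_b]=\prod_i\,(p_i\triangleright[P_i])^{\epsilon_i}\quad\text{in }\pi_2(\Sigma_b,\Sigma_b^1,x_b),\qquad \epsilon_i=\pm1. \tag{2}$$
The 2-holonomy of [1] is
$$\operatorname{Hol}_b(F)=\prod_i(g_{p_i}\triangleright e_{P_i})^{\epsilon_i}.$$
Its independence of the expression (2) will come out of the proof. For completeness, §7 shows that such an expression exists. We call $F$ *flat* if $\operatorname{Hol}_b(F)=1$ for every $b$.

Let $C_b$ be the orthogonal projection onto the span of the configurations with $\operatorname{Hol}_b(F)=1$. The Hamiltonian is
$$H=\sum_v(1-A_v)+\sum_t(1-B_t)+\sum_b(1-C_b),\qquad A_v=\frac1{|G|}\sum_{u\in G}U_v^u,\quad B_t=\frac1{|E|}\sum_{c\in E}U_t^c .$$

## 3. Fluxes

A *flux* on a graph consists of edge labels in $G$ and an element $a(w)\in E$ for each closed edge path $w$, such that
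$$\partial a(w)=g_w,\qquad a(ww')=a(w)a(w'),\qquad a(pwp^{-1})=g_p\triangleright a(w) \tag{3}$$
whenever the paths are composable.

Let $\Gamma_n$ be the edge graph of the simplex $\Delta^n$. For $i<j<k$, write $e_{ijk}$ for the flux of the triangle $i\to j\to k\to i$. Cutting the quadrilateral $0123$ along each of its two diagonals and applying (3) gives
$$e_{012}\,e_{023}=(g_{01}\triangleright e_{123})\,e_{013}. \tag{4}$$

**Lemma 1.** *Fix edge labels on $\Gamma_n$ and a vertex $m$. Any values $e_{ijk}$ on the triangles containing $m$, subject to $\partial e_{ijk}=g_{ij}g_{jk}g_{ik}^{-1}$, extend to exactly one flux.*

*Proof.* Rebased at $m$, these triangles form a basis of the free group $\pi_1(\Gamma_n,m)$. The given values, rebased by the third rule of (3), therefore define a homomorphism $a:\pi_1(\Gamma_n,m)\to E$ with $\partial a(w)=g_w$. For loops $l,w$ at $m$, the second crossed module axiom gives
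$$a(lwl^{-1})=a(l)a(w)a(l)^{-1}=g_l\triangleright a(w).$$
For a loop $w$ at another vertex, we must put $a(w)=g_p^{-1}\triangleright a(pwp^{-1})$, where $p$ runs from $m$ to that vertex. The display shows that this is independent of $p$, and (3) follows. ∎

**Lemma 2.** *Let $\Gamma$ be a connected graph in a contractible space $Z$, and let $\varphi:(Z,\Gamma,\Gamma^0)\to(X,Y,*)$ be a map to a pointed pair. For a closed edge path $w$, let $a(w)\in\pi_2(X,Y)$ be the image of any disc in $Z$ with boundary $w$. Then $a$ is well defined and satisfies (3), with edge labels $g_t=[\varphi(t)]\in\pi_1Y$.*

*Proof.* Since $Z$ is contractible, $\partial:\pi_2(Z,\Gamma,z)\to\pi_1(\Gamma,z)$ is an isomorphism for each vertex $z$. Its inverse preserves products, and turns conjugation by a path into the action of that path. Now $a=\varphi_*\partial^{-1}$. ∎

## 4. The classifying space

The *nerve* $N$ of $\mathcal G$ is the simplicial set whose $n$-simplices are the fluxes on $\Gamma_n$. Faces and degeneracies are given by pullback. The classifying space is $B\mathcal G=|N|$.

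This is the definition of [3], used in [1]. There an $n$-simplex is a morphism to $\mathcal G$ from the fundamental crossed complex of $\Delta^n$. By the exact sequence of the 3-, 2- and 1-skeleta, this is the same as a morphism from the crossed module $\pi_2(\Delta^n,\Gamma_n)\to\pi_1(\Gamma_n)$, with all vertices as base points. That boundary map is an isomorphism at each vertex, so such a morphism is exactly a flux.

Put $X=B\mathcal G$. It has one vertex $*$, and one 1-simplex for each $g\in G$. The simplices with $a\equiv1$ form the nerve of $G$. By (S1), their realisation is a subcomplex $Y\supset X^1$ with $\pi_1Y=G$ and $\pi_2Y=0$. In particular,
$$\pi_2X\to\pi_2(X,Y)\quad\text{is injective.} \tag{5}$$

**Proposition 3.** *We have $\pi_nX=0$ for $n\ge3$, and there is a canonical $G$-equivariant isomorphism $\theta:E\to\pi_2(X,Y)$ commuting with $\partial$.*

*Proof.* **Horns can be filled.** Horns of dimension at most 2 can be filled in the nerve of $G$. For $n\ge3$, the horn with apex $m$ contains every edge of $\Delta^n$ and every triangle through $m$. Lemma 1 extends these labels to an $n$-simplex. This simplex agrees with each face of the horn, by the uniqueness in Lemma 1 applied to that face.

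So (S2) applies. For $n\ge3$, an $n$-simplex with trivial faces has trivial edge and triangle labels, so it is trivial. Hence $\pi_nX=0$.

**Construction of $\theta$.** Let $\langle g,h;e\rangle\in\pi_2(X,Y)$ be the class of the 2-simplex with $g_{01}=g$, $g_{12}=h$ and $e_{012}=e$. Its boundary is $\partial e$. It equals $1$ when $e=1$, because the simplex then lies in $Y$.

Take any $g,h,k\in G$ and $c,d,e\in E$. There is a 3-simplex with
$$(g_{01},g_{12},g_{23})=(g,h,k),\qquad (e_{012},e_{123},e_{013})=(c,d,e):$$
solve the three triangle conditions for $g_{02},g_{13},g_{03}$, and use Lemma 1 with $m=1$. By (4), $e_{023}=c^{-1}(g\triangleright d)e$. By Lemma 2, applied to the corresponding map $\Delta^3\to X$, the classes of the four faces also satisfy (4):
$$\langle g,h;c\rangle\,\big\langle \partial(c)^{-1}gh,\,k;\ c^{-1}(g\triangleright d)e\big\rangle=\big(g\triangleright\langle h,k;d\rangle\big)\,\big\langle g,\,\partial(d)^{-1}hk;\ e\big\rangle .$$
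We specialise this identity four times.

- With $d=1$ and $c=e$, it gives $\langle g,h;e\rangle=\langle g,hk;e\rangle$.
- With $c=d=1$, it gives $\langle gh,k;e\rangle=\langle g,hk;e\rangle$. Together with the previous line, this shows that $\theta(e):=\langle g,h;e\rangle$ depends only on $e$.
- With $d=1$, it gives $\theta(c)\theta(c^{-1}e)=\theta(e)$. So $\theta$ is a homomorphism.
- With $c=e=1$, it gives $\theta(g\triangleright d)=g\triangleright\theta(d)$.

**Injectivity.** Suppose $\theta(e)=1$. Then $\partial e=1$, so the 2-simplex $(1,1;e)$ has trivial faces. By (5), it represents the identity of $\pi_2X$. By (S2), it is a face of a 3-simplex whose other faces are trivial, and (4) gives $e=1$.

**Surjectivity.** Let $\alpha\in\pi_2(X,Y)$. The edge $\partial\alpha\in G$ is null-homotopic in $X$. By (S2), it is a side of a 2-simplex whose other sides are trivial, so $\partial\alpha=\partial e$ for some $e$. Then $\alpha\,\theta(e)^{-1}$ comes from $\pi_2X$. By (S2), it has the form $\langle1,1;e'\rangle=\theta(e')$. ∎

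From now on we identify $\pi_2(X,Y)$ with $E$.

**Lemma 4.** *Let $\lambda$ be a based loop in $Y$, and let $e\in E$ satisfy $\partial e=[\lambda]$. Then $\lambda$ bounds a disc in $X$ of class $e$, unique up to homotopy rel boundary.*

*Proof.* Let $\mathcal D$ be the space of based discs in $X$ with boundary in $Y$, so that $\pi_0\mathcal D=E$. By homotopy extension, restriction to the boundary is a fibration $\mathcal D\to\Omega Y$. The components of $\Omega Y$ are simply connected, since $\pi_2Y=0$. Hence the components of the fibre over $\lambda$ correspond bijectively to the components of $\mathcal D$ lying over $[\lambda]$. ∎

## 5. Gauge equivalence is homotopy

Let $K=M^2$ be the 2-skeleton. Call a map $f:K\to X$ *straight* if it sends every vertex to $*$ and runs along a single 1-simplex $g_t$ on each edge $t$, with the standard parametrisation. Let $e_P\in E$ be the class of $f$ on the plaquette $P$. Then $\partial e_P=g_{w_P}$, so the labels of $f$ form a configuration.

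By Lemma 4, applied to each plaquette, *every configuration $F$ is the labelling of a straight map $f_F$, unique up to homotopy rel $K^1$.*

Call a homotopy $J:K\times I\to X$ *admissible* if both of its ends are straight and $J(K^0\times I)\subset Y$. For a vertex $v$, let $s_v$ be the edge $v\times I$, run from time 1 to time 0. For an edge $t$ from $x$ to $y$, write $t$ and $t'$ for its copies at times 0 and 1, and put
$$\hat t=s_x\,t\,s_y^{-1}.$$
Thus $t'\hat t^{-1}$ is the boundary of the square $t\times I$. An admissible homotopy has two families of labels: the class $u_v\in G$ of $J$ on $s_v$, and the class $\eta_t\in E$ of $J$ on this square.

**Lemma 5.**

(a) *If an admissible homotopy goes from labels $F$ to labels $F'$, then*
$$F'=\prod_tU_t^{\eta_t}\prod_vU_v^{u_v}\,F,$$
*with the edges taken in any order.*

(b) *Every family $(u_v),(\eta_t)$ arises from an admissible homotopy starting at $f_F$.*

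*Proof.* (a) After the vertex moves, the label of $t$ is $u_xg_tu_y^{-1}$, which is the class of $J(\hat t)$. The move $U_t^{\eta_t}$ multiplies it on the left by $\partial\eta_t$, turning it into the class of $J(t')$. This proves the claim for edges.

If $w_P$ is constant, edge moves do not affect $P$. Moreover, $J$ is a homotopy of the disc $P$, with boundary in $Y$, that drags its base point along $J(s_{x_P})$. So $e'_P=u_{x_P}\triangleright e_P$, by the definition of the action.

Otherwise the closed cell $\bar P$ is a disc, and the prism $\bar P\times I$ is contractible. Lemma 2 gives a flux $a$ on its edge graph. Let $\hat w$ and $w'$ be the paths obtained from $w_P$ by replacing each letter $t$ with $\hat t$ and with $t'$, respectively. Since $\hat w=s_{x_P}w_Ps_{x_P}^{-1}$, we have
$$a(\hat w)=u_{x_P}\triangleright e_P,\qquad a(w')=e'_P.$$
The first of these is the label of $P$ after the vertex moves.

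Now turn $\hat w$ into $w'$ one letter at a time, replacing $\hat t$ by $t'$ when the move $U_t^{\eta_t}$ is applied. At every stage, the class of each letter is the current label of its edge. With $z=t'\hat t^{-1}$, one replacement has one of the forms
$$p\,t'q=(p\,z\,p^{-1})\,(p\,\hat t\,q),\qquad p\,t'^{-1}q=(p\,\hat t^{-1}q)\,(q^{-1}z^{-1}q).$$
Apply $a$, using (3) and $a(z)=\eta_t$. The flux of the path changes exactly by rule (1). So the final label of $P$ is $a(w')=e'_P$.

(b) Define $J$ to be $f_F$ at time 0, the 1-simplex $u_v$ on $s_v$, and the 1-simplex $\partial(\eta_t)u_xg_tu_y^{-1}$ on $t'$. By Lemma 4, each square $t\times I$ can be filled by a disc of class $\eta_t$. Extend $J$ over $K\times I$ by homotopy extension. ∎

**Proposition 6.** *The assignment $F\mapsto f_F$ induces a bijection from gauge classes of configurations to $[K,X]$.*

*Proof.* By Lemma 5, every move is realised by a homotopy. So the assignment is well defined on gauge classes.

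Suppose $f_F\simeq f_{F'}$. The track of each vertex is a loop at $*$, so it can be deformed rel endpoints into $X^1\subset Y$. Homotopy extension for the pair $(K\times I,\ K\times\partial I\cup K^0\times I)$ then makes the homotopy admissible. By Lemma 5(a), $F$ and $F'$ are gauge equivalent.

Finally, any map $K\to X$ is homotopic to a cellular one. This sends each edge to a loop in $Y$, which is homotopic rel endpoints to a 1-simplex. By homotopy extension, the map is homotopic to a straight map. ∎

## 6. Proof of the theorem

**Flat configurations.** By naturality, $f_F$ sends $p\triangleright[P]$ to $g_p\triangleright e_P$. Applying $f_F$ to (2) and using (5), we get
$$\operatorname{Hol}_b(F)=[f_F\circ\psi_b]\in\pi_2X\subset E. \tag{6}$$
So the holonomy does not depend on the expression (2), and it is trivial exactly when $f_F$ extends over $b$. This condition depends only on the homotopy class of $f_F$, so it is gauge invariant. Proposition 6 therefore matches the flat gauge classes with those classes in $[K,X]$ that extend over $M^3$.

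**Higher cells.** Since $\pi_nX=0$ for $n\ge3$, maps to $X$ extend over all cells of dimension at least 4. Thus every map $M^3\to X$ extends over $M$. Also, two maps $M\to X$ that are homotopic on $K$ are homotopic, because the cells of $M\times I$ outside $M\times\partial I\cup K\times I$ have dimension at least 4. Restriction to $K$ therefore gives a bijection
$$[M,X]\;\cong\;\{\text{flat configurations}\}/\text{gauge equivalence}. \tag{7}$$

**Ground states.** Each $A_v$ and $B_t$ is the average of a permutation representation, so it is the orthogonal projection onto the invariant vectors. Hence $H$ is a sum of positive semidefinite operators, and its kernel is the intersection of their kernels.

A vector $\sum_F\lambda_FF$ therefore lies in $\ker H$ exactly when $\lambda$ is constant on gauge classes and vanishes on configurations that are not flat. By (7), the vectors
$$\Psi_{[f]}=\sum_{F\,:\,f_F\,\simeq\, f|_K}F,\qquad [f]\in[M,B\mathcal G],$$
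form an orthogonal basis of $\ker H$. The constant map shows that $\ker H\neq0$, so $\ker H$ is the ground-state space. The vector $\Psi_{[f]}$ depends on no choices. ∎

## 7. Two complements

The remaining facts that make the model well defined and exactly solvable also have short proofs.

**An expression (2) exists.** Remove one open plaquette $P$ from $\Sigma=\Sigma_b$. The remainder $\Sigma'$ is a deformation retract of a punctured sphere, so it is simply connected. By the ordinary van Kampen theorem, $w_P$, rebased at $x_b$, is a product of conjugates of the other boundary paths $w_Q^{\pm1}$.

This gives a product $\omega$ of the form (2) with $\partial\omega=1$, in which $P$ occurs exactly once. So $\omega$ comes from $\pi_2\Sigma\cong\mathbb Z$. It comes from a generator, because collapsing $\Sigma'$ sends it to a generator of $\pi_2(\Sigma/\Sigma')\cong\mathbb Z$. Hence $[\psi_b]=\omega^{\pm1}$.

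**The terms of $H$ commute.** The proof of the theorem did not use this. Each $C_b$ commutes with all moves, by (6) and Proposition 6. Moves at distinct edges commute, because the order in Lemma 5 is arbitrary. Moves at distinct vertices commute by inspection.

Finally, substitution in (1) shows that $U_v^uU_t^c(U_v^u)^{-1}$ equals $U_t^{u\triangleright c}$ if $t$ starts at $v$, and equals $U_t^c$ otherwise. Averaging gives $A_vB_t=B_tA_v$.

## References

1. A. Bullivant, M. Calçada, Z. Kádár, J. Faria Martins, P. Martin, *Higher lattices, discrete two-dimensional holonomy and topological phases in (3+1)D with higher gauge symmetry*, arXiv:1702.00868.
2. A. Bullivant, M. Calçada, Z. Kádár, P. Martin, J. Faria Martins, *Topological phases from higher gauge symmetry in 3+1D*, arXiv:1606.06639.
3. R. Brown, P. J. Higgins, *The classifying space of a crossed complex*, Math. Proc. Cambridge Philos. Soc. 110 (1991), 95–120.
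4. J. H. C. Whitehead, *Combinatorial homotopy II*, Bull. Amer. Math. Soc. 55 (1949), 453–496.
5. A. Bochniak, L. Hadasz, B. Ruba, *Dynamical generalization of Yetter's model based on a crossed module of discrete groups*, arXiv:2010.00888.
6. J.-L. Loday, *Spaces with finitely many non-trivial homotopy groups*, J. Pure Appl. Algebra 24 (1982), 179–202.
7. M. Huang, *Finite 2-group gauge theory and its 3+1D lattice realization*, arXiv:2508.04693.
8. M. Cellot, *Graded-fusion 2-categories and quantum homotopy invariants of 4-manifolds*, arXiv:2608.20959.
9. K. Sözer, A. Virelizier, *Quantum invariants of flat 2-bundles over 3-manifolds*, arXiv:2605.22405.
10. A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
11. P. G. Goerss, J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
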